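\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\lvec}[1]{\overleftarrow{#1}}
\def\pal{{\sf pal}}
\def\per{{\sf per}}
\def\link{{\sf link}}
\def\maxsuf{{\sf maxSuf}}

\begin{document}

\title{The Size of an Eertree: Counting Strings by the Number of Their Palindromes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A string of length $n$ has at most $n$ distinct palindromic substrings, and a random string has about $\sqrt n$ of them. We determine both tails of this distribution over any fixed $k$-letter alphabet. For $P\ge\sqrt n$, the probability of having at least $P$ palindromes is $k^{-P}e^{\Theta(\Psi)}$, where $\Psi$ is an explicit function with three regimes. The recent enumeration of rich strings is the endpoint $P=n$. We also give tight bounds on the palindromic and factor complexity of strings with a given palindromic defect.
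\end{abstract}

\section{Introduction}

Let $\pal(w)$ be the number of distinct nonempty palindromes in a string $w$. Up to two auxiliary nodes, this is the size of the \emph{eertree} of $w$, the data structure of Rubinchik and Shur \cite{RS15a}. If $w$ has length $n$, then $\pal(w)\le n$ \cite{DJP01}. The difference $n-\pal(w)$ is the \emph{defect} of $w$ \cite{BHNR04}, and the strings of defect zero are called \emph{rich} \cite{GJWZ09}.

How many strings have an eertree of a given size? This question has been studied at three points of the range. Fleischer and Shallit \cite{FS19} enumerated strings with a constant number of palindromes. Rubinchik and Shur \cite{RS15b} proved that the mean of $\pal(w)$ is $\Theta(\sqrt n)$ over a fixed alphabet. Most of the work concerns the top value. Binary rich strings were counted up to length 60 in \cite{RS15a}. Guo, Shallit, and Shur \cite{GSS16} gave the lower bound $e^{\Omega(\sqrt n)}$ on their number, and Rukavicka \cite{Ruk17} gave the upper bound $e^{o(n)}$. Very recently Gabri\'c \cite{Gab26} proved that the answer is $e^{\Theta(n^{2/3})}$. Here we treat the whole range.

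\begin{theorem}\label{main}
Fix $k\ge2$. Let $n$ be large enough and let $w$ be a uniformly random $k$-ary string of length $n$.\\
\emph{1)} For every integer $P$ with $\sqrt n\le P\le n$ and $d=n-P$,
$$
\Pr[\pal(w)\ge P]=k^{-P}e^{\Theta(\Psi)},
$$
where
$$
\Psi=\begin{cases}
(nP)^{1/3}&\text{if } P\le\sqrt n\,\log^{9/4}n,\\[2pt]
P/\log^{3/2}n&\text{if } \sqrt n\,\log^{9/4}n<P<n-n/\log^{3/2}n,\\[2pt]
n^{2/3}(d+2)^{1/3}/\log(d+2)\quad&\text{if } d\le n/\log^{3/2}n.
\end{cases}
$$
Equivalently, there are $k^de^{\Theta(\Psi)}$ strings of length $n$ and defect at most $d$.\\
\emph{2)} There are constants $c,C>0$ such that $\Pr[\pal(w)\le P]=e^{-\Theta(n/P)}$ whenever $C\le P\le c\sqrt n$.
\end{theorem}

In particular, the upper tail equals $k^{-P+o(P)}$ as soon as $P/\sqrt n\to\infty$. So each distinct palindrome costs, asymptotically, exactly one letter of information. The main content of the theorem is the upper bound in part~1; part~2 is much easier.

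Gabri\'c also showed that a rich string has $O(m^2)$ palindromes and $O(m^3)$ substrings of length $m$. We find the exact dependence of these bounds on the defect.

\begin{theorem}\label{complexity}
Fix $k\ge2$, let $d\ge0$ and $D=d+2$, and let $m\ge C\log D$ for a large enough constant $C$. Among $k$-ary strings of defect at most $d$, the maximum number of distinct palindromes of length $m$ is $\Theta(Dm^2/\log^3D)$, and the maximum number of distinct substrings of length $m$ is $\Theta(Dm^3/\log^3D)$.
\end{theorem}

In Sect.~\ref{branching} we bound the branching of the eertree of an arbitrary string and deduce Theorem~\ref{complexity}. In Sect.~\ref{encoding} we turn this bound into a compression scheme. Theorem~\ref{main} is proved in Sect.~\ref{tails}.

Two ideas we use appear, for rich strings, in \cite{Gab26}: a weight that does not grow along the tree of suffix links, and the grouping of choices by the period of a palindrome. The bounds of \cite{Gab26} rely on richness at every position. The main new tool here is Lemma~\ref{contexts}, which holds for all strings and measures branching through contexts of logarithmic length.

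\paragraph*{Definitions and Notation.}
All constants may depend on $k$, and on nothing else. Logarithms are natural by default, and $\log^+z=\max(0,\log z)$. We write $\lvec v$ for the reversal of $v$ and $\per(v)$ for its least period. Palindromes are nonempty. An occurrence $w[l..r]$ of a palindrome has \emph{center} $c=(l+r)/2$, and its \emph{arm} is the set of positions $i$ with $c<i\le r$. The occurrence is \emph{maximal} if no longer palindrome in $w$ has the same center.

The longest suffix-palindrome of $w[1..i]$ is denoted by $\maxsuf(i)$. It is the only palindrome whose first occurrence can end at $i$ \cite{DJP01}. Position $i$ is \emph{fresh} if this occurrence is indeed the first one, and \emph{stale} otherwise. So $w$ has $\pal(w)$ fresh positions, and its defect is the number of stale ones.

For a palindrome $p$, let $\link(p)$ be its longest proper suffix-palindrome, or the empty string if $|p|=1$. We call $p$ a \emph{child} of $\link(p)$. The string $\link(p)$ is the longest border of $p$, so $\per(p)=|p|-|\link(p)|$. We use the Fine--Wilf theorem \cite{FW65} in the following form: a string of length at least $\pi+\pi'$ with periods $\pi$ and $\pi'$ has period $\gcd(\pi,\pi')$.

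\section{Branching in an Eertree}\label{branching}

\subsection{Motive problem: what can a defect buy?}

We start with the construction behind most of our lower bounds. It shows that a defect of order $s\log s$ is enough to pack $s$ arbitrary rich strings into one binary string.

Given $s\ge1$, let $h=\lceil\log_2(s+1)\rceil$ and choose distinct strings $x_1,\dots,x_s\in\{01,11\}^h$. Put $z_i=\lvec{x_i}\,1001\,x_i$ and $\ell=|z_i|+1=4h+5$. For a binary string $U$ of length $t$, let
$$
W_i(U)=z_i\,U[1]\,z_i\,U[2]\cdots z_i\,U[t]\,z_i .
$$

\begin{lemma}\label{markers}
If $U_1,\dots,U_s$ are binary rich strings of length $t$, then the string $W_1(U_1)\cdots W_s(U_s)$ has length less than $s\ell(t+1)$ and contains at least $s\ell(t-2)$ distinct palindromes.
\end{lemma}

\begin{proof}
The string $U_i$ contains at least $t-2$ palindromes $v$ of length at least 2. For each of them and each of the $\ell$ suffixes $y$ of $z_i$, including the empty one, $W_i(U_i)$ contains the palindrome
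\begin{equation}\label{eq:lift}
y\,v[1]\,z_i\,v[2]\cdots z_i\,v[|v|]\,\lvec y .
\end{equation}
The string $00$ occurs in \eqref{eq:lift}, and only at the centers of copies of $z_i$. This locates the letters of $v$, so \eqref{eq:lift} determines $i$, $v$, and $y$.\qed
\end{proof}

Each $W_i(U_i)$ is a rich string stretched by the factor $\ell$, so it can have about $(m/\ell)^2$ palindromes of length $m$. With defect $d$ we can afford about $d/\ell$ such strings, where $\ell=\Theta(\log d)$. This gives $dm^2/\log^3d$ palindromes. The goal of this section is to show that no other use of the defect is more efficient.

\subsection{Contexts and suffix links}

\begin{lemma}\label{periods}
\emph{1)} If $v$ is a prefix of $v'$ and $\per(v)+\per(v')\le|v|$, then $\per(v)=\per(v')$.\\
\emph{2)} Let $p$ be a palindrome and $a,b$ be letters. If $ap$ has period $\pi$, $pb$ has period $\pi'$, and $\pi+\pi'\le|p|$, then $a=b$.\\
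\emph{3)} If two palindromes occur with centers at distance $s>0$, then one of them has least period at most $2s$.
\end{lemma}

\begin{proof}
1) By the Fine--Wilf theorem $\per(v)$ divides $\per(v')$, so it is a period of $v'$.

2) We have $a=p[\pi]$ and $b=p[|p|+1-\pi']=p[\pi']$, while $p$ has period $\gcd(\pi,\pi')$.

3) Let $p=w[l..r]$ and $p'=w[l'..r']$ have centers $c$ and $c+s$. If $l\ge l'$, then $p$ lies inside $p'$. Reflecting $p$ in $p'$ gives a copy of $p$ shifted by $2s$, so $\per(p)\le2s$. If $l<l'$, then either $|p'|\le2s$, or $w[l'..2c-l']$ is a prefix-palindrome of $p'$ of length $|p'|-2s$. In both cases $\per(p')\le2s$.\qed
\end{proof}

Fix a string $w$ of length $n$ and an integer $\rho\ge20$. A palindrome is \emph{long} if its length is at least $2\rho$, and \emph{short} otherwise. There are at most $4k^\rho$ short palindromes. Let $\Delta=\Delta(w)$ be the union of the arms of all occurrences of long palindromes, and let $u=u(w)$ be the number of stale positions in $\Delta$. We put
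$$
j=2\lfloor\rho/10\rfloor,\qquad K=k^{3\rho/2},\qquad x=u+K .
$$
Thus $\rho/10\le j\le\rho/5$ and $jk^{\rho+j}=O(K/\rho^2)$. A position $i$ is \emph{productive} if it is fresh and $\maxsuf(i)$ is long. Productive positions belong to $\Delta$, so
\begin{equation}\label{eq:delta}
|\Delta|\ge\pal(w)-4k^\rho .
\end{equation}

\begin{lemma}\label{components}
The set $\Delta$ contains $O(x)$ unproductive positions and consists of $O(x/\rho)$ maximal intervals.
\end{lemma}

\begin{proof}
An unproductive position is stale or introduces a short palindrome. A long palindrome has an arm of size at least $\rho$. So each maximal interval of $\Delta$ has at least $\rho$ positions, and no long palindrome ends at any of the first $\rho-1$ of them.\qed
\end{proof}

Pad $w$ with $j$ copies of a new symbol $\$$ on the left and $j$ copies of another new symbol $\#$ on the right. We still consider only the palindromes inside $w$. The \emph{right context} of an occurrence is the string of $j$ symbols after it. The \emph{left context} is the reversal of the string of $j$ symbols before it. For a palindrome $p$ of $w$, let $B(p)$ be the set of all left and right contexts of all its occurrences, and let
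$$
e(p)=|B(p)|-1 .
$$
There are $O(k^j)$ possible contexts. If $\link(p)$ is nonempty, it is both a prefix and a suffix of $p$, and hence $e(p)\le e(\link(p))$.

A palindrome is \emph{regular} if it is long and its least period exceeds $j$. All other palindromes, and the empty string, are \emph{exceptional}. A regular palindrome $p$ has the following properties:
\begin{itemize}
\item[(R1)] all children of $p$ are regular;
\item[(R2)] two occurrences of $p$ end more than $j$ positions apart;
\item[(R3)] if $p'\ne p$ is a palindrome and one of $p,p'$ is a suffix of the other, then their lengths differ by more than $j$.
\end{itemize}
Each of them holds because a violation would give $p$ a period at most $j$.

\begin{lemma}\label{contexts}
Let $q$ range over the empty string and the palindromes of $w$. There are numbers $\beta(q)\ge0$ with $\sum_q\beta(q)=O(x)$ such that
$$
\sum_{p\text{ is a regular child of }q}e(p)\ \le\ \beta(q)+
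\begin{cases}2e(q)&\text{if $q$ is regular},\\ O(jk^j)&\text{if $q$ is exceptional}.\end{cases}
$$
\end{lemma}

\begin{proof}
For a regular $p$, go through its occurrences from left to right and list the left and then the right context of each. An \emph{event} of $p$ is an item of this list, other than the first, that differs from all earlier items. So $p$ has $e(p)$ events. We declare some events \emph{bad}, and let $\beta(q)$ be the number of bad events of the children of $q$.

Consider an event of $p$ with context $Z$, at an occurrence ending at position $t$. Let $q=\link(p)$.

All left-context events are declared bad. In such an event the occurrence is not the first one. If $\maxsuf(t)\ne p$, then by (R3) $\maxsuf(t)$ ends with $\lvec Zp$ and so begins with $pZ$. Then $Z$ was listed earlier, which is impossible. Hence $p=\maxsuf(t)$, and $t$ is a stale position of $\Delta$. So there are at most $u$ left-context events in total.

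Now let $Z$ be a right context and $i=t+j$. Call a substring ending at $i$ \emph{new} if neither it nor its reversal has an occurrence ending before $i$. By (R2) and the definition of an event, $pZ$ is new. The event is
\begin{itemize}
\item of \emph{type 1} if $qZ$ is new;
\item of \emph{type 2} if $qZ$ is not new and $i$ is a fresh position of $w$;
\item bad otherwise.
\end{itemize}
For a given $t$, only the shortest palindrome with a right-context event can have a bad one. Indeed, if $p'$ is a longer palindrome ending at $t$, then $\link(p')Z$ ends with $pZ$ and so is new. Further, for a bad event we have $t\in\Delta$, and $t+j$ is either a stale position of $\Delta$ or lies outside $\Delta$. By Lemma~\ref{components} there are at most $u+j\cdot O(x/\rho)=O(x)$ such $t$. This proves $\sum_q\beta(q)=O(x)$.

Fix $q$ and count the events of types 1 and 2 of its children. At most one child of $q$ ends at any position, so these events have distinct values of $i$. In particular, the events of type~1 have distinct contexts $Z$.

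For an event of type~2, let $v=\maxsuf(i)$. These palindromes $v$ are distinct, because $i$ is fresh. We have $|v|>|q|+j$, since $qZ$ is not new, and $|v|\le|p|+j$, since otherwise $\lvec Zp$ is a proper prefix of $v$. If $|v|>2j$, then removing $j$ letters from each end of $v$ leaves a proper suffix-palindrome $v'$ of $p$, and so $|v'|\le|q|$. In any case
\begin{equation}\label{eq:v}
|q|+j<|v|\le|q|+2j .
\end{equation}
The suffix $qZ$ covers at least half of $v$, so $v$ is determined by $Z$ and $|v|$. This gives the bound $O(jk^j)$ for exceptional $q$.

Let $q$ be regular. Then \eqref{eq:v} and (R3) give $v'=q$, that is, $v=\lvec ZqZ$. So the events of type~2 also have distinct contexts $Z\in B(q)$. Let $Z_1,Z_2$ be the two contexts of the first occurrence of $q$. The occurrence of $q$ ending at $t$ is not the first, because $q$ is a prefix of $p$. Hence $Z\notin\{Z_1,Z_2\}$ in type~1, and $Z=Z_1=Z_2$ is impossible in type~2. If $Z_1\ne Z_2$, the two types have at most $e(q)-1$ and $e(q)+1$ events, respectively. If $Z_1=Z_2$, each type has at most $e(q)$ events.\qed
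\end{proof}

\subsection{Counting forks}

The next proof uses essentially the weight of \cite[Lemma~9]{Gab26}, now with an error term.

\begin{lemma}\label{weight}
For all $X,Y>0$, the sum of $e(p)$ over the palindromes $p$ of $w$ with $\per(p)\le X$ and $|p|\le Y$ is $O(xXY/\rho^2)$.
\end{lemma}

\begin{proof}
For a palindrome $q$ of length $m$, put $\delta=\min(\per(q),m/2)$ and
$$
\phi(q)=\frac1{\delta(m-\delta)},\qquad \psi(q)=\frac1{m(m-\delta)} .
$$
Then $\phi(q)=\frac1{m\delta}+\psi(q)\le4$ and $\psi(q)\le2/m^2$. A child $p$ of $q$ has length $m+\per(p)$, whence
$$
\phi(p)\le\frac1{m\cdot\min(\per(p),m)}\le\frac1{m\delta}.
$$
At most one child has the same least period as $q$. Every other child satisfies $\per(p)>\max(\per(q),m-\per(q))\ge m-\delta$ by Lemma~\ref{periods}(1), and so $\phi(p)\le\psi(q)$.

Let $F(p)=e(p)\phi(p)$ for regular $p$, and $F(p)=0$ for exceptional $p$. Define the \emph{gain} of $q$ as $\sum_pF(p)-F(q)$, the sum being over the children of $q$. If $q$ is regular, then Lemma~\ref{contexts} and the inequality $e(p)\le e(q)$ give
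$$
\sum_pF(p)\le e(q)\Big(\frac1{m\delta}-\psi(q)\Big)+\psi(q)\big(2e(q)+\beta(q)\big)=F(q)+\psi(q)\beta(q).
$$
So the gain of $q$ is at most $\beta(q)/\rho^2$.

Consider exceptional $q$. A regular $p$ has $\phi(p)\le1/(j\rho)$, so the term $\beta(q)$ of Lemma~\ref{contexts} contributes $O(\beta(q)/\rho^2)$ to the gain. The term $O(jk^j)$ contributes $O(jk^{\rho+j})$ in total over all empty or short $q$. For each $m$ there are $O(k^j)$ long exceptional palindromes of length $m$, and their regular children have $\phi(p)\le2/m^2$. They contribute $O(jk^{2j})$ in total. Thus all positive gains sum to $O(x/\rho^2)$.

For an integer $y\ge1$, the gains of all $q$ with $|q|<y$ add up to the sum of $F(p)$ over all $p$ with $|\link(p)|<y\le|p|$. There are $O(k^\rho+jk^j)$ exceptional $p$ satisfying this condition, each with $e(p)\phi(p)=O(k^j)$. Therefore
$$
\sum_{p:\ |\link(p)|<y\le|p|}e(p)\phi(p)=O(x/\rho^2).
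$$
Sum this over $y\le Y$. A palindrome $p$ of length at most $Y$ is counted $\per(p)$ times, and $\per(p)\phi(p)\ge1/|p|$. Hence for every $Y>0$
\begin{equation}\label{eq:harm}
\sum_{|p|\le Y}\frac{e(p)}{|p|}=O(xY/\rho^2).
\end{equation}

Finally, let $\per(p)=\pi\le X$ and $|p|\le Y$. Follow suffix links from $p$ to the last palindrome $p_0$ with least period $\pi$. Then $e(p)\le e(p_0)$, and $|p_0|<3\pi$ by Lemma~\ref{periods}(1). A given $p_0$ is obtained from at most $Y/\pi<3Y/|p_0|$ palindromes $p$. So the sum in the statement is at most $3Y\sum_{|p_0|<3X}e(p_0)/|p_0|$, and \eqref{eq:harm} applies.\qed
\end{proof}

A palindrome $q$ of $w$ is a \emph{fork} if there are at least two symbols $a$ such that $aq$ or $qa$ occurs in the padded string. The \emph{core} of a long palindrome is obtained by removing $j/2$ letters from each of its ends.

\begin{proposition}\label{forks}
For all $X,Y>0$, there are $O(xXY/\rho^3)$ long forks of length at most $Y$ whose core has least period at most $X$.
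\end{proposition}

\begin{proof}
Such a fork can be written as $\lvec ZpZ$ with $j/2\le|Z|<j$ in $j/2$ ways. In each of them $p$ is a substring of the core, so $\per(p)\le X$ and $|p|\le Y$. Moreover, $Z$ is a branching node in the trie of the set $B(p)$. This trie has $e(p)+1$ leaves and thus at most $e(p)$ branching nodes. The pair $(p,Z)$ determines the fork, so the number of forks is at most $2/j$ times the sum in Lemma~\ref{weight}.\qed
\end{proof}

\begin{remark}
This is why long contexts are needed. A fork is counted $j/2$ times, while the error term in Lemma~\ref{contexts} does not grow with $j$. With one-letter contexts we would lose a factor of order $\rho$, and the bounds would not be tight.
\end{remark}

\subsection{First application: strings of a given defect}

\begin{proof}[of Theorem~\ref{complexity}]
Let $w$ have defect at most $d$, and put
\begin{equation}\label{eq:rho}
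\rho=20+\lfloor\tfrac12\log_kD\rfloor .
\end{equation}
Then $\rho=\Theta(\log D)$, $k^\rho=O(\sqrt D)$, and $x=O(D)$. The edges $q\to aqa$ of the eertree form two trees, in which every node has at most $k$ outgoing edges. Every branching node, apart from the roots, is a fork. By Proposition~\ref{forks} with $X=Y=m$, the number of palindromes of length $m$ is $O(k^\rho+Dm^2/\rho^3)=O(Dm^2/\log^3D)$ for every $m\ge1$.

For substrings we argue as in \cite[Corollary~10]{Gab26}. Given a substring $v$ of length $m$, take the first position $i$ at which $v$ or $\lvec v$ ends. Then $|\maxsuf(i)|\le m$. So $i$ is one of at most $d$ stale positions, or it introduces one of the $O(Dm^3/\log^3D)$ palindromes of length at most $m$. Each $i$ serves at most two strings $v$, and the upper bound follows.

For the lower bounds we need a rich string $U$ containing all balanced binary strings of length at most $m$. Consider the morphisms $L\colon0\mapsto0,\,1\mapsto01$ and $H\colon0\mapsto01,\,1\mapsto1$. Call a binary rich string \emph{admissible} if it contains both letters, begins with a longest run of zeroes, and ends with a longest run of ones. If $v$ is admissible, so is $L(v)H(v)$ \cite[Lemma~3]{Gab26}. Iterating this $i$ times from $v=01$ gives a rich string that contains $f(01)$ for every composition $f$ of at most $i$ morphisms $L,H$. The strings $f(01)$ are the lower Christoffel words, and every balanced string occurs in one of them \cite{BLRS08}. So $U$ exists. There are $\Theta(t^3)$ balanced strings \cite{Mig91} and $\Theta(t^2)$ balanced palindromes \cite{DD06} of length $t$. This settles the case $d<36$.

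For $d\ge36$, take the largest $s$ with $4s\ell\le d$, so that $\ell=\Theta(\log D)$ and $s=\Theta(D/\ell)$. We may assume $m\ge4\ell$. By Lemma~\ref{markers}, $W_1(U)\cdots W_s(U)$ has defect at most $d$. As $\ell$ is odd, we can write $m=(t-1)\ell+1+2|y|$ with $t\ge2$ and $0\le|y|<\ell$. Then \eqref{eq:lift} gives $\Omega(s(m/\ell)^2)$ palindromes of length $m$. To get a substring of length $m$, choose $i$, one of $\ell$ offsets, and a balanced string of the matching length $\Theta(m/\ell)$. As in Lemma~\ref{markers}, the substring determines these choices. This gives $\Omega(s\ell(m/\ell)^3)$ substrings.\qed
\end{proof}

\section{Encoding a String by Its Palindromes}\label{encoding}

We keep the notation of Sect.~\ref{branching}. Every letter at a position of $\Delta$ is a mirror copy of an earlier letter. Here we show that the mirrors can be described cheaply. There are too many of them to list their centers directly.

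\subsection{Phases}

Group the productive positions $i$ into \emph{phases} according to the center of $\maxsuf(i)$. This center never decreases as $i$ grows. If $i$ is productive and $\maxsuf(i)$ is not maximal, then $i+1$ is productive and has the same center. So each phase is an interval of positions. The last position of the $t$th phase ends a maximal palindrome $p_t=w[l_t..r_t]$, whose center we denote by $c_t$. Both $c_t$ and $r_t$ strictly increase with $t$.

Phase $t$ is a \emph{repeat} if $l_t=l_{t-1}$ and $r_t-r_{t-1}=\per(p_{t-1})=\per(p_t)$. For example, all phases of $10^{n-1}$ but the first are repeats. A \emph{group} consists of a phase that is not a repeat and all repeats immediately following it.

\begin{lemma}\label{groups}
The sum of $|p_t|$ over the first and last phases of all groups is $O(n)$.
\end{lemma}

\begin{proof}
Let $t$ be neither the first nor the last phase of $w$. Put $s=c_t-c_{t-1}$ and $s'=c_{t+1}-c_t$. We claim that $t$ is a repeat whenever
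$$
|p_t|\ge2s+2s'+2(r_t-r_{t-1}).
$$
Under this assumption both $p_{t-1}$ and $p_t$ have length at least $2s+2s'$.

The reflection in $c_{t-1}$ followed by the reflection in $c_t$ is the shift by $2s$. Since $r_t>r_{t-1}$, the first reflection maps the interval $[l_{t-1},r_{t-1}+1-2s]$ into $[l_t,r_t]$. So $p_{t-1}w[r_{t-1}+1]$ has period $2s$. In the same way $p_tw[r_t+1]$ has period $2s'$.

If $l_{t-1}<l_t$, then by symmetry $w[l_t-1]p_t$ has period $2s$. By Lemma~\ref{periods}(2), $p_t$ is not maximal, a contradiction. If $l_{t-1}>l_t$, then $w[l_{t-1}-1]p_{t-1}$ lies in $p_t$ and has period $2s'$. Now $p_{t-1}$ is not maximal, again a contradiction. Hence $l_{t-1}=l_t$, and $\per(p_{t-1})=\per(p_t)$ by Lemma~\ref{periods}(1).

Suppose the prefix $\link(p_t)$ of $p_t$ is longer than $p_{t-1}$. It begins with the first occurrence of $p_{t-1}$, so it is a first occurrence itself. This gives a phase with center strictly between $c_{t-1}$ and $c_t$, which is impossible. So $\link(p_t)=p_{t-1}$, and the claim is proved.

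By the claim, the sum over the first phases of groups telescopes to $O(n)$. Within a group, $|p_t|$ grows exactly as much as $r_t$ does, so the same bound holds for the last phases.\qed
\end{proof}

Let $f$ be the first position of phase $t+1$. The \emph{transition} from phase $t$ is \emph{soft} if $f-r_t\le j/2$ and $|\maxsuf(f)|\ge2\rho+j$, and \emph{hard} otherwise. For a soft transition, let $q_t$ be the palindrome with center $c_{t+1}$ that ends at $r_t$. It is a long proper suffix of $p_t$.

\begin{lemma}\label{transitions}
\emph{1)} There are $O(x/\rho)$ hard transitions.\\
\emph{2)} There are $O(xXY/\rho^3)$ soft transitions with $\per(q_t)\le X$ and $|p_t|\le Y$.\\
\emph{3)} For a soft transition, the occurrence of $q_t$ as a prefix of $p_t$ is maximal.
\end{lemma}

\begin{proof}
1) There are $O(k^{\rho+j/2})=O(K/\rho)$ palindromes shorter than $2\rho+j$. If $f-r_t>j/2$, then the $j/2$ positions before $f$ are unproductive positions of $\Delta$. These sets of positions are disjoint for distinct $t$, so Lemma~\ref{components} applies.

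2) Write $\maxsuf(f)=aqa$. The long palindrome $q$ ends at $f-1$ and also occurs earlier: either $f-1$ is unproductive, or $f-1=r_t$ and $q$ is a proper suffix of $p_t$. Since $aqa$ does not occur earlier, $q$ is a fork. Its core is a substring of $q_t$, and $|q|\le|q_t|+j\le2|p_t|$. A fork arises from at most $k$ transitions, one for each $a$. Now use Proposition~\ref{forks}.

3) The suffix $q_t$ of $p_t$ is preceded and followed by the letter $b=w[r_t+1]$. So the prefix $q_t$ of $p_t$ is followed by $b$. It is not preceded by $b$, because $p_t$ is maximal.\qed
\end{proof}

\subsection{The code}

\begin{proposition}\label{code}
There is a constant $C_0$ with the following property. Let $n\ge0$, $\rho\ge20$, and $M\ge2$ be integers, and let $\kappa=M^2/\rho^3+(\log M)/\rho$. Then
$$
\sum_{|w|=n}k^{|\Delta(w)|-n}\,e^{-C_0\kappa u(w)}\ \le\ e^{C_0(n/M+\kappa K)} .
$$
\end{proposition}

\begin{proof}
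We describe a decoder that knows $n,\rho,M$ and restores $w$ from left to right. It reads $O(n/M+\kappa x)$ bits from one stream and the $n-|\Delta|$ letters outside $\Delta$ from another. This suffices. If both streams are uniformly random, the decoder outputs $w$ with probability at least $k^{|\Delta|-n}e^{-O(n/M+\kappa x)}$, and these probabilities sum to at most~1.

We write an integer or half-integer $z$ in a self-delimiting code with $O(1+\log(1+|z|))$ bits. This is $O(\log M+|z|/M)$.

\smallskip\noindent\emph{Header.}
Let $\Delta_1$ be the union of the arms of all $p_t$, and $\Delta_2=\Delta\setminus\Delta_1$. The set $\Delta_2$ has no productive positions, so $|\Delta_2|=O(x)$. A soft transition connects overlapping arms. So by Lemmas~\ref{components} and~\ref{transitions}(1), $\Delta_2$ consists of $O(x/\rho)$ maximal intervals.

Cover $\Delta_2$ by a minimal family of arms of long palindromes. By minimality, these arms are not nested and no position lies in three of them. Each has size at least $\rho$, and either lies in $\Delta_2$ or contains an endpoint of a maximal interval of $\Delta_2$. Hence the family has $O(x/\rho)$ arms. The header lists their number, and their centers and right ends by consecutive differences. It also contains the number of phases, the center of the first phase, and the right end of the last one. In total it takes $O(n/M+(x/\rho)\log M)$ bits.

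\smallskip\noindent\emph{Transitions.}
Suppose the decoder knows $c_t$ and $w[1..\lfloor c_t\rfloor]$. A \emph{record} of the transition from phase $t$ lets it find $r_t$ and $c_{t+1}$. The first bit of a record tells whether the transition is hard.

A hard record contains $r_t-c_t$ and $c_{t+1}-c_t$.

For a soft record, the decoder reflects the known prefix in $c_t$ and obtains a string $w'$ that begins with $w[1..r_t]$. By Lemma~\ref{transitions}(3), the prefix $q_t$ of $p_t$ is a maximal palindrome of $w'$. Let $a=\lfloor\log_2\per(q_t)\rfloor$. List, going left from $c_t$, the centers of the maximal palindromes of $w'$ with least period at least $2^a$. The record contains $a-\lfloor\log_2M\rfloor$ and the index of the center of this prefix in the list. From these the decoder finds the prefix itself, and hence $l_t$, $r_t$, and $c_{t+1}$. By Lemma~\ref{periods}(3), the listed centers are at least $2^{a-1}$ apart, so the index is at most $|p_t|/2^a+1$. The length of the record is therefore
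\begin{equation}\label{eq:soft}
O\big(1+\log^+(M/\per(q_t))+|p_t|/M\big).
\end{equation}

\noindent\emph{Groups.}
For each group we write the record of its first phase and the number of its repeats. If there are repeats, we then write the record of its last phase. The final phase of $w$ needs no record. Once the first palindrome $p_t$ of a group is known, so are the centers and right ends of its repeats. If $p_{t'}$ is the last palindrome of the group, the number of repeats is at most $|p_{t'}|/\per(p_t)$. It takes $O(1+\log^+(M/\per(p_t))+|p_{t'}|/M)$ bits. The logarithm here is at most $\log M$, and for a soft transition it is at most the logarithm in \eqref{eq:soft}.

\smallskip\noindent\emph{Decoding.}
Before producing $w[i]$, the decoder processes, in order, all phases with $c_t<i$ that it has not processed yet. This is possible because $\lfloor c_t\rfloor\le i-1$. If $i\in\Delta$, the decoder now knows an arm containing $i$ and its center, and it copies $w[i]$ by reflection. Otherwise no known arm contains $i$, and it reads a letter.

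\smallskip\noindent\emph{Length.}
By Lemma~\ref{groups}, all terms $|p_t|/M$ sum to $O(n/M)$, and so do the terms $(c_{t+1}-c_t)/M$. Hard records, with their numbers of repeats, add $O((x/\rho)\log M)$. It remains to sum $1+\log^+(M/\per(q_t))$ over the soft records.

By Lemmas~\ref{groups} and~\ref{transitions}(2), for all $X,Y>0$ the number of soft records with $\per(q_t)\le X$ or $|p_t|>Y$ is
$$
O(xXY/\rho^3+n/Y).
$$
Put $E=xM^2/\rho^3+n/M$. The choice $X=Y=M$ covers all soft records, so there are $O(E)$ of them. The choice $X=4^{-i}M$, $Y=2^iM$ shows that $O(2^{-i}E)$ of them have $\per(q_t)\le4^{-i}M$. Summing over $i\ge0$ gives $O(E)$, as required.\qed
\end{proof}

\section{The Distribution of the Number of Palindromes}\label{tails}

In this section we prove Theorem~\ref{main}. We put $D=d+2$ and $Q=(nP)^{1/3}$. Note that $\sqrt n\le Q\le P$ when $P\ge\sqrt n$.

\subsection{Upper bound for a small defect}

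\begin{proposition}\label{upperdense}
If $d\le n/\log^{3/2}n$, then $\Pr[\pal(w)\ge P]\le k^{-P}e^{O(\Psi)}$.
\end{proposition}

\begin{proof}
Take $\rho$ from \eqref{eq:rho} and $M=\lceil\rho(n/D)^{1/3}\rceil$. If $\pal(w)\ge P$, then $u(w)\le d$. By \eqref{eq:delta} and Proposition~\ref{code},
$$
\Pr[\pal(w)\ge P]\le k^{-P}\exp O\Big(\sqrt D+\frac nM+\frac{DM^2}{\rho^3}+\frac{D\log M}{\rho}\Big).
$$
Here $\Psi=\Theta((D/\rho)(n/D)^{2/3})$, and the first three terms are $O(\Psi)$. So is the last one, because $\log M=O(\log n)$ and $(n/D)^{2/3}=\Omega(\log n)$.\qed
\end{proof}

\subsection{Coping with a random background}

If $P$ is much smaller than $n$, the term $n/M$ in Proposition~\ref{code} is too large. We therefore apply the code only to those parts of $w$ where very long palindromes overlap.

Let $\theta=\lceil\frac14\log_kQ\rceil$ and $\rho=2\theta$. Then $Q\le k^{4\theta}=O(Q)$ and $K=O(Q^{3/4})$. A palindrome is \emph{huge} if its half-length is at least $4\theta$; recall that it is long if its half-length is at least $2\theta$. Only $O(Q)$ palindromes are not huge.

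Merge overlapping occurrences of huge palindromes in $w$. This produces disjoint substrings, which we call \emph{clusters}. A cluster is \emph{simple} if all occurrences of huge palindromes in it have the same center, and \emph{complex} otherwise.

\begin{lemma}\label{idle}
If $V$ is a complex cluster, then $|V|\le6|\Delta(V)|$, and $\Delta(V)$ has at least $5\theta-1$ positions at which no huge palindrome ends.
\end{lemma}

\begin{proof}
Take a minimal cover of $V$ by huge palindromes. It covers each position at most twice, and each palindrome is at most three times as long as its arm. This gives the first claim.

Call the positions in the second claim \emph{idle}. Let $c$ and $c'=c+s$ be the two leftmost centers of huge palindromes in $V$. Let $h\ge4\theta$ be the half-length of the maximal palindrome at $c$. The $4\theta-1$ positions in the open interval $(c,c+4\theta-\frac12)$ are idle. We find $\theta$ more.

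If $s+2\theta>h$, then the $2\theta-1$ positions in $(c'+2\theta,c'+4\theta-\frac12)$ lie to the right of the maximal palindrome at $c$, and so they are idle.

Let $s+2\theta\le h$. It is enough to find a long palindrome with center at most $c-\theta$, since the first $\theta$ positions of its arm are idle. Note that palindromes with centers $a$, $a+s$ and half-lengths $h_1$, $h_2$ yield, by reflection, a palindrome with center $a-s$ and half-length $\min(h_1-s,h_2)$, if this is positive. For $s\ge\theta$, one reflection suffices. For $s<\theta$, repeated reflections give a palindrome with center $c-is$ and half-length at least $4\theta-is$. Choose $i$ with $\theta\le is<2\theta$.\qed
\end{proof}

In the next proof, $4\theta$ of these positions pay for the location of the cluster, and the surplus helps to pay for the code.

\begin{proposition}\label{uppersparse}
If $\sqrt n\le P\le n$, then
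$$
\Pr[\pal(w)\ge P]\le k^{-P}\exp O(Q+P/\log^{3/2}n).
$$
\end{proposition}

\begin{proof}
Let $\gamma=(\log k)/18$. Take $M=\lfloor\epsilon\rho^{3/2}\rfloor$ with a constant $\epsilon>0$ so small that $C_0\kappa\le\gamma$ for large $n$. Put
$$
\mu=Q/P,\qquad\lambda=12(\mu+C_0/M),\qquad z=ke^{-\lambda}.
$$
Then $\lambda P=\Theta(Q+P/\log^{3/2}n)$. If $\lambda>\gamma$, the claim holds because a probability is at most~1. So let $\lambda\le\gamma$, whence $z>1$. Let $N(w)$ be the number of distinct huge palindromes in $w$. Since $N(w)\ge\pal(w)-O(Q)$, by Markov's inequality it suffices to prove that $\mathbb E\,z^{N(w)}\le e^{O(Q)}$.

Group the strings $w$ by the positions and contents of their clusters. Clusters are disjoint, so $\mathbb E\,z^{N(w)}\le S_1S_2$, where $S_1$ and $S_2$ are the sums of
$$
k^{-(\text{total length})}\,z^{\text{number of distinct huge palindromes}}
$$
over all positioned families of simple clusters and of complex clusters, respectively.

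A simple cluster with $r$ huge palindromes is a palindrome with an arm of size $4\theta+r-1$. There are at most $2n$ centers for it. Therefore
$$
S_1\le\exp\Big(2n\sum_{r\ge1}k^{-(4\theta+r-1)}z^r\Big)\le\exp\frac{2kn}{Q\lambda}\le\exp\frac{2knP}{Q^2}=e^{2kQ}.
$$

Now consider a family of $s$ complex clusters containing $N$ distinct huge palindromes. Let $V$ be the concatenation of these clusters, and let $y=|\Delta(V)|-N$. The set $\Delta(V)$ contains at least $N$ fresh positions of $V$, so $y\ge u(V)$. Lemma~\ref{idle} gives $|V|\le6|\Delta(V)|$ and $y\ge(5\theta-1)s$. In particular, $4\theta s\le8y/9$. Hence
\begin{equation}\label{eq:family}
k^{4\theta s}z^N\le k^{|\Delta(V)|}e^{-2\gamma y-\lambda N}\le k^{|\Delta(V)|}\,e^{-C_0\kappa u(V)}\,e^{-\lambda|V|/6}.
\end{equation}
Given $s$ and a string $V$ of length $m$, a family is specified by the positions of the clusters in $w$ and their ends in $V$. The number of choices is at most
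$$
\frac{n^s}{s!}\cdot\frac{m^s}{s!}\le(n/Q)^se^Q\cdot\mu^{-s}e^{\mu m}=Q^se^{Q+\mu m}\le k^{4\theta s}e^{Q+\mu m}.
$$
We combine this with \eqref{eq:family}, sum over $s\le m$, and apply Proposition~\ref{code} to the strings $V$ of length $m$:
$$
S_2\le\sum_{m\ge0}(m+1)\,e^{Q+\mu m-\lambda m/6+C_0m/M+\gamma K}
=e^{Q+\gamma K}\sum_{m\ge0}(m+1)e^{-\lambda m/12}.
$$
As $\lambda\ge1/n$, this is $e^{O(Q)}$.\qed
\end{proof}

The two terms in Proposition~\ref{uppersparse} are equal at $P=\sqrt n\log^{9/4}n$. So Propositions~\ref{upperdense} and~\ref{uppersparse} give the upper bound in Theorem~\ref{main}(1).

\subsection{Matching lower bounds}

\begin{proposition}
If $P>\sqrt n\log^{9/4}n$, then $\Pr[\pal(w)\ge P]\ge k^{-P}e^{\Omega(\Psi)}$.
\end{proposition}

\begin{proof}
There are $e^{\Omega(t^{2/3})}$ binary rich strings of each length $t\ge2$ \cite[Theorem~1]{Gab26}. For $d<36$ this is already the claim.

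Otherwise, let $A=\min(d,\epsilon P/\log^{3/2}n)$ for a small constant $\epsilon>0$. Take the largest $s$ with $4s\ell\le A$, so that $\ell=\Theta(\log A)$ and $s=\Theta(A/\ell)$. Let $t=\lceil P/(s\ell)\rceil+2$. Lemma~\ref{markers} gives $e^{\Omega(st^{2/3})}$ strings of one length, at most $P+A\le n$, each with at least $P$ palindromes. The probability that $w$ begins with one of them is at least
$$
k^{-P}\exp\big(c\,A^{1/3}P^{2/3}/\log A-A\log k\big),
$$
where $c>0$ does not depend on $\epsilon$. Since $(P/A)^{2/3}\ge\epsilon^{-2/3}\log n$, for small $\epsilon$ the second term is at most half of the first. In the middle regime $A=\epsilon P/\log^{3/2}n$, and in the last regime $A=\Theta(d)$. In both cases the first term is $\Omega(\Psi)$.\qed
\end{proof}

In the first regime it is better to use many isolated palindromes.

\begin{lemma}\label{block}
Let $\rho\ge1$, and let $\mathcal Z$ contain at least half of the $k^\rho$ palindromes of length $2\rho$. A random string of length $b\ge4\rho$ contains an element of $\mathcal Z$ with probability at least $\frac1{12}\min(1,b/k^\rho)$.
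\end{lemma}

\begin{proof}
Consider the first $b'=\lfloor\frac12\min(b,k^\rho)\rfloor$ starting positions. An element of $\mathcal Z$ starts at each of them with probability at least $k^{-\rho}/2$. Palindromes of length $2\rho$ start at two given positions with probability $k^{-2\rho}$. Indeed, the $2\rho$ required equalities of letters form no cycle, because a product of two distinct reflections is a nonzero shift. By the Bonferroni inequality, the probability in question is at least $\frac12b'k^{-\rho}-\frac12(b'k^{-\rho})^2\ge\frac14b'k^{-\rho}$.\qed
\end{proof}

\begin{proposition}
If $\sqrt n\le P\le\sqrt n\log^{9/4}n$, then $\Pr[\pal(w)\ge P]\ge k^{-P}e^{\Omega(Q)}$.
\end{proposition}

\begin{proof}
Let $s=\lfloor\epsilon Q\rfloor$ for a small constant $\epsilon>0$, and choose $\rho$ with $2s\le k^\rho<2ks$. In a string $v$ of length $n-P-s$, skip the first $P+1$ letters and mark $s$ consecutive blocks of length $\lfloor n/(2s)\rfloor$. The \emph{seed} of a block is its leftmost palindrome of length $2\rho$ that differs from the seeds of the earlier blocks. By Lemma~\ref{block}, all blocks of a random $v$ have seeds with probability at least $(c\min(1,n/s^2))^s$, where $c>0$ does not depend on $\epsilon$.

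Take such a $v$ and positive integers $r_1,\dots,r_s$ with sum $P$. For $i=1,\dots,s$ in turn, insert right after the $i$th seed the $r_i$ letters that extend it as a palindrome of the current string. Then insert the least letter that does not extend it further. The result has length $n$. It contains at least $P$ distinct palindromes, since the seeds are distinct.

The result also determines $v$ and all $r_i$. Reading it from left to right, we recognize each seed when it ends, and then find $r_i$ from the first mismatch. There are $\binom{P-1}{s-1}\ge(P/s)^s/n$ choices of the $r_i$, so
$$
\Pr[\pal(w)\ge P]\ge\frac{k^{-P}}n\Big(\frac ck\min\Big(\frac Ps,\frac{nP}{s^3}\Big)\Big)^s\ge\frac{k^{-P}}n\Big(\frac c{k\epsilon}\Big)^s .
$$
For small $\epsilon$ this is $k^{-P}e^{\Omega(Q)}$.\qed
\end{proof}

This completes the proof of Theorem~\ref{main}(1).

\subsection{Strings with few palindromes}

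\begin{proof}[of Theorem~\ref{main}(2)]
For the upper bound, choose $\rho$ with $2P\le k^\rho<2kP$. A string with at most $P$ palindromes avoids some set $\mathcal Z$ containing at least half of the palindromes of length $2\rho$. There are at most $2^{2kP}$ such sets. Cut $w$ into blocks of length $k^\rho$, which is at least $4\rho$ if $C$ is large. By Lemma~\ref{block},
$$
\Pr[\pal(w)\le P]\le2^{2kP}(11/12)^{\lfloor n/(2kP)\rfloor}.
$$
This is $e^{-\Omega(n/P)}$ for $P\le c\sqrt n$ and small $c$.

For the lower bound, take the largest $\rho$ with $4k^\rho\le P$. A string without palindromes of lengths $2\rho$ and $2\rho+1$ has at most $P$ palindromes. So we have to avoid at most $2n$ events of probability $k^{-\rho}$, each sharing positions with at most $8\rho+2$ others. If $C$ is large, then $2k^{-\rho}(1-2k^{-\rho})^{8\rho+2}\ge k^{-\rho}$. By the Lov\'asz local lemma \cite[Lemma~5.1.1]{AS16}, all these events are avoided with probability at least $(1-2k^{-\rho})^{2n}=e^{-O(n/P)}$.\qed
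\end{proof}

\section{Conclusion}

We determined both tails of the size of the eertree of a random string over a fixed alphabet. For the upper tail we found the leading term of the logarithm exactly and the second term up to a constant factor. In the first regime the bound is attained by isolated palindromes. In the other two it is attained by rich strings written in letters of logarithmic length. In the last regime the number of these rich strings is limited by the defect.

Our estimates leave two things open. They do not describe the fluctuations of $\pal(w)$ around its mean. They also do not give the constant in $\Theta(\Psi)$, and its existence is unknown even for rich strings.

\begin{question}
Let $R(n)$ be the number of binary rich strings of length $n$. Does the sequence $n^{-2/3}\log R(n)$ converge?
\end{question}

\end{document}
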